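\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\Fp{\mathbf{F}_p}
\def\cO{\mathcal{O}}
\def\N{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\bmu{\boldsymbol{\mu}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\title[Darmon's refined class number formula]
{A short proof of Darmon's refined class number formula away from $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Mazur and Rubin
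that Darmon's refined class number formula holds after inverting $2$.
We expand each side of the formula in inertia and Frobenius elements, and
check directly that the coefficients form a Kolyvagin system.
Chebotarev's theorem and linear algebra over a polynomial ring show that
such a system is determined by its first term. The two first terms agree
by Dirichlet's class number formula.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we derive from classical algebraic number theory a theorem
of Mazur and Rubin \cite[Theorem 3.9]{MR} on a conjecture of Darmon.

Let $F$ be a real quadratic field. Guided by a conjecture of Gross
\cite{gross}, Darmon \cite{darmon} assembled the conjugates of a
cyclotomic unit of $F(\bmu_N)$ into a group ring element $\theta'_N$.
He predicted that its leading term, for the filtration by powers of the
augmentation ideal, is a class number times a regulator made of local
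Artin symbols. Mazur and Rubin proved this up to $2$-power torsion.
Their result is Theorem \ref{main} below.

Their proof introduces ``pre-Kolyvagin systems'', shows that both sides of
the formula give such systems, and converts these into Kolyvagin systems
by a determinantal transformation. It draws on Hales' description of
augmentation quotients \cite{hales}, and on the memoir \cite{KS} both for
the local behavior of derivative classes and for the structure of the
module of Kolyvagin systems. The method was extended in \cite{MRGm} and
\cite{sano1}. A second proof, by Sano \cite{sano2}, starts from the
equivariant Tamagawa number conjecture for abelian fields, which is a
theorem of Burns--Greither and Flach \cite{BG,flach} (see also
\cite{BBDS}). From the same starting point Burns, Kurihara and Sano
\cite{BKS} obtained the $2$-part as well. We do not treat the $2$-part.

We keep the plan of Mazur and Rubin, which is to compare two Kolyvagin
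systems with the same first term, but we need none of the results just
listed. Let $n$ be the product of the primes dividing $N$ that split in
$F$. For $\ell\mid n$, let $\sigma_\ell$ generate the inertia group at
$\ell$ and let $\varphi_\ell$ be the Frobenius element that fixes
$\bmu_\ell$. We write each side of Darmon's formula in the form
\begin{equation}\label{shape}
\sum_{d\mid n}\kappa_d\otimes\prod_{\ell\mid d}(\sigma_\ell-1)
   \prod_{\ell\mid n/d}(1-\varphi_\ell).
\end{equation}
The coefficients $\kappa_d$ turn out to be a Kolyvagin system as they
stand, and each part of the proof becomes a short computation.
\begin{itemize}
\item For the cyclotomic units, both local relations at $\ell$ come from
one discrete logarithm on a residue field (Lemma \ref{local}).
\item For the regulator, we replace $\sigma_\ell-1$ and $1-\varphi_\ell$
by independent variables. The relations then say that a determinant with
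two equal rows vanishes.
\item With the same variables, the relations of any Kolyvagin system
become linear equations over a polynomial ring. To show that they have
only the zero solution it is enough to test one specialization. This
replaces the structure theory of \cite{KS}.
\end{itemize}
The outside results we use are Dirichlet's class number formula,
Hilbert's Theorem 90, Kummer theory, class field theory and Chebotarev's
theorem.

Several ingredients have earlier sources. The expansion \eqref{shape}
does the job of the transformation in \cite[\S6]{MR} and of Sano's
comparison of ``algebraic Kolyvagin systems'' \cite{sano1}. Lemma
\ref{local} is a group ring form of the residue computation of Thaine and
Kolyvagin \cite{thaine,koly}, and we choose auxiliary primes by their
method (compare \cite{rubin}). Building Kolyvagin systems from
determinants goes back to Howard \cite[Appendix B]{KS}; see also
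\cite{sano1}. What we believe to be new is the use of \eqref{shape} to
define the classes, the derivation of both local relations from Lemma
\ref{local}, and the polynomial argument for Theorem \ref{unique}.

After fixing notation in \S\ref{nota}, we state the theorem in
\S\ref{statement}. In \S\ref{ks} we prove that a Kolyvagin system is
determined by its first term. We expand the cyclotomic side in
\S\ref{cyc} and the regulator side in \S\ref{reg}, and we compare them in
\S\ref{pf}.

\section{Setting and notation}\label{nota}

Let $F\subset\R$ be a real quadratic field, with conductor $f$, quadratic
character $\omega$, class number $h$ and fundamental unit $\eta>1$.
Put $\zeta_m:=\exp(2\pi i/m)$ and $\Lambda:=\Z[1/2]$.

The letter $N$ denotes a squarefree positive integer prime to $f$.
We always factor it as
$$N=en,$$
where $e$ is a product of $s$ inert primes and $n$ is a product of
$r=r(n)$ split primes. Let $\N^+$ be the set of squarefree products of
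split primes, including $1$.

Put $\Gamma_N:=\Gal(F(\bmu_N)/F)$, and let $I_N\subset\Z[\Gamma_N]$ be
the augmentation ideal. We have $\Gamma_N=\prod_{\ell\mid N}\Gamma_\ell$,
the factor $\Gamma_\ell$ being the inertia group at the prime $\ell$.
For $d\mid N$, projection onto $\Gamma_d\subset\Gamma_N$ defines a ring
endomorphism $\pi_d$ of $\Z[\Gamma_N]$. For $\ell\mid N$, let
$\varphi_\ell\in\Gamma_N$ act trivially on $\bmu_\ell$ and as the
$\ell$-th power on $\bmu_{N/\ell}$. This element depends on $N$,
compatibly with the projections.

Let $\tau$ generate $\Gal(F(\bmu_N)/\Q(\bmu_N))\cong\Gal(F/\Q)$.
If $\tau$ acts on an abelian group $B$, we write $B^-$ for the
$(-1)$-eigenspace of $\tau$ \emph{in $B\otimes\Lambda$}. It is a direct
summand, and $B\mapsto B^-$ is exact. We use additive notation in
$$V_N:=(F(\bmu_N)^\times)^-,\qquad V:=V_1=(F^\times)^-.$$

\begin{lem}\label{free}
The $\Lambda$-module $V_N$ is free, $V_N^{\Gamma_N}=V$, and
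$H^1(\Gamma_N,V_N)=0$.
\end{lem}

\begin{proof}
Suppose $\zeta_p\in F(\bmu_N)$ with $p$ an odd prime. Then $p\mid N$,
since otherwise $\zeta_p$ would be fixed by every inertia group
$\Gamma_\ell$ and would lie in the real field $F$. So $\tau$ fixes
$\zeta_p$, and hence $V_N$ is torsion-free. It is free because the
multiplicative group of a number field is free modulo torsion. The rest
follows from Galois theory and Hilbert's Theorem 90.
\end{proof}

For each split prime $\ell$, choose a prime $\lambda_\ell$ of $F$ above
$\ell$ and a primitive root $t_\ell$ modulo $\ell$. Let
$\sigma_\ell\in\Gamma_\ell$ send $\zeta_\ell$ to $\zeta_\ell^{t_\ell}$.
For $z\in F^\times$ define $v_\ell(z)\in\Z$ and
$u_\ell(z)\in\Z/(\ell-1)$ by
$$v_\ell(z):=\ord_{\lambda_\ell}(z),\qquad
  z\ell^{-v_\ell(z)}\equiv t_\ell^{-u_\ell(z)}\pmod{\lambda_\ell}.$$
These induce linear maps from $V$ to $\Lambda$ and to $\Lambda/(\ell-1)$.
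As $V$ is free, we may fix a linear lift $V\to\Lambda$ of the second,
again called $u_\ell$. For $\ell\mid n$ put
$$x_\ell:=1-\varphi_\ell,\qquad y_\ell:=\sigma_\ell-1.$$
We also use indeterminates $X_\ell,Y_\ell$ and the operator
$$\partial_\ell:=Y_\ell u_\ell-X_\ell v_\ell.$$
Linear maps on $V$ or $V_N$ are applied to polynomials and to group ring
elements coefficient by coefficient. We abbreviate
$x_d:=\prod_{\ell\mid d}x_\ell$, and likewise $y_d$, $X_d$, $Y_d$.

Finally, let $m_n$ be the odd part of $\gcd\{\ell-1:\ell\mid n\}$ for
$n>1$, and let $m_1:=0$. If $d\mid n$ then $m_n\mid m_d$. Since
$(\ell-1)y_\ell\in I_N^2$, we have
\begin{equation}\label{kill}
m_d\,y_dx_{n/d}=0\quad\text{in }\Lambda\otimes I_N^r/I_N^{r+1}
\qquad(d\mid n).
\end{equation}

\section{Statement of the formula}\label{statement}

The definitions in this section follow \cite{darmon} and \cite[\S3]{MR}.
The three preliminary results are known, and we include their proofs.
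Set
$$\alpha_N:=\prod_{\gamma\in\Gal(\Q(\bmu_{Nf})/\Q(\bmu_N))}
   \gamma(\zeta_{Nf}-1)^{\omega(\gamma)},\qquad
  \theta'_N:=\sum_{\gamma\in\Gamma_N}\gamma\alpha_N\otimes\gamma.$$
The exponents sum to zero, so $\alpha_N$ is a unit and is unchanged if we
write $1-\zeta_{Nf}$ for $\zeta_{Nf}-1$. It lies in $F(\bmu_N)$ and is
inverted by $\tau$, so we regard $\theta'_N$ as an element of
$V_N\otimes\Z[\Gamma_N]$. Note that
\begin{equation}\label{equiv}
(\gamma\otimes1)\theta'_N=\theta'_N\gamma^{-1}\qquad(\gamma\in\Gamma_N).
\end{equation}

\begin{lem}\label{norm}
Let $\ell$ be a prime dividing $N$.
\begin{enumerate}
\item $\pi_{N/\ell}\theta'_N=\theta'_{N/\ell}(1-\omega(\ell)\varphi_\ell)$.
\item If $\ell$ splits, then
$\alpha_N\equiv\varphi_\ell^{-1}\alpha_{N/\ell}$ modulo every prime above
$\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=Nf/\ell$, and let $\Fr$ be the Frobenius of $\ell$ on
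$\Q(\bmu_m)$. The $\ell$-th roots of $\zeta_m$ are $\Fr^{-1}\zeta_m$ and
the conjugates of $\zeta_{Nf}$ over $\Q(\bmu_m)$. So $1-\zeta_{Nf}$ has
norm $(1-\zeta_m)/\Fr^{-1}(1-\zeta_m)$, and modulo each prime above
$\ell$ it is congruent to $\Fr^{-1}(1-\zeta_m)\not\equiv0$. Now apply
$\sum\omega(\gamma)\gamma$. On $F(\bmu_{N/\ell})$, $\Fr$ acts as
$\varphi_\ell$ if $\ell$ splits and as $\tau\varphi_\ell$ otherwise. We
get (ii), and also
$\sum_{\gamma\in\Gamma_\ell}\gamma\alpha_N
 =(1-\omega(\ell)\varphi_\ell^{-1})\alpha_{N/\ell}$ in $V_N$, which gives
(i) by \eqref{equiv}.
\end{proof}

The operator $\Pi:=\prod_{\ell\mid n}(1-\pi_{N/\ell})$ sends
$\gamma\in\Gamma_N$ to
$\pi_e(\gamma)\prod_{\ell\mid n}(\pi_\ell(\gamma)-1)$. Therefore
\begin{equation}\label{Pi}
\Pi(\Z[\Gamma_N])\subset\Z y_n+I_N^{r+1}\subset I_N^r.
\end{equation}

\begin{prop}[Darmon]\label{order}
We have $\theta'_N\in V_N\otimes I_N^r$.
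\end{prop}

\begin{proof}
By Lemma \ref{norm}(i), $\theta'_N-\Pi\theta'_N$ is a signed sum of terms
$\pi_{N/d}(\theta'_{N/\ell}\,x_\ell)$ with $\ell\mid d\mid n$. Use
\eqref{Pi} and induction on $r$.
\end{proof}

Since $V_N$ is flat, $\theta'_N$ has a well-defined leading term
$\tilde\theta'_N\in V_N\otimes I_N^r/I_N^{r+1}$.

We turn to the other side of the formula. Put
$$h_N:=\#\Pic(\cO_F[1/N]),\qquad
  U_N:=\{z/z^\tau:z\in\cO_F[1/N]^\times\}.$$
The group $U_1$ is generated by $\epsilon:=\eta/\eta^\tau=\pm\eta^2$.
Inert primes are generated by rational numbers, so $h_N=h_n$ and
$U_N=U_n$.

\begin{lem}[{compare \cite[Lemma 8.1]{MR}}]\label{units}
If $\ell\mid n$, then $U_n=U_{n/\ell}\times\langle\epsilon'\rangle$ for
some $\epsilon'$ with $v_\ell(\epsilon')=-h_{n/\ell}/h_n$.
\end{lem}

\begin{proof}
As $\lambda_\ell\lambda_\ell^\tau=(\ell)$, the group $\Pic(\cO_F[1/n])$
is the quotient of $\Pic(\cO_F[\ell/n])$ by the class of $\lambda_\ell$.
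So this class has order $a=h_{n/\ell}/h_n$. If $z$ generates
$\lambda_\ell^a\cO_F[\ell/n]$, then $\cO_F[1/n]^\times$ is generated by
$\cO_F[\ell/n]^\times$, $\ell$ and $z$. Take $\epsilon'=z^\tau/z$.
\end{proof}

\begin{defn}\label{Rdef}
Write $n=\ell_1\cdots\ell_r$. Let $|\cdot|_0$ be the absolute value of
$\R$ and $|\cdot|_i$ that of $\lambda_{\ell_i}$. By Lemma \ref{units},
$U_N$ is free of rank $r+1$ and has a basis
$\epsilon_0,\dots,\epsilon_r$ that is \emph{oriented}, meaning that
$\det(\log|\epsilon_j|_i)_{0\le i,j\le r}>0$. For $\ell\mid n$, let
$[z]_\ell\in I_N/I_N^2$ be the class of $\gamma-1$, where
$\gamma\in\Gamma_N$ is the local Artin symbol of $z$ at $\lambda_\ell$.
Darmon's regulator is the determinant, expanded along its first row,
$$R_N:=\begin{vmatrix}
\epsilon_0&\cdots&\epsilon_r\\
[\epsilon_0]_{\ell_1}&\cdots&[\epsilon_r]_{\ell_1}\\
\vdots&&\vdots\\
[\epsilon_0]_{\ell_r}&\cdots&[\epsilon_r]_{\ell_r}
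\end{vmatrix}\in U_N\otimes I_N^r/I_N^{r+1}.$$
\end{defn}

As in \cite{MR}, uniformizers correspond to arithmetic Frobenius
elements. The Artin symbol of $z$ at $\lambda_\ell$ is then
$\sigma_\ell^{u_\ell(z)}\varphi_\ell^{v_\ell(z)}$, so that
\begin{equation}\label{artin}
[z]_\ell=u_\ell(z)y_\ell-v_\ell(z)x_\ell.
\end{equation}

\begin{thm}[Mazur--Rubin]\label{main}
For every squarefree positive integer $N$ prime to $f$,
$$\tilde\theta'_N=-2^sh_NR_N\quad\text{in }
  F(\bmu_N)^\times\otimes I_N^r/I_N^{r+1}\otimes\Z[1/2].$$
\end{thm}

Both sides lie in the direct summand $V_N\otimes I_N^r/I_N^{r+1}$, and we
compare them there. The case $N=1$ is Dirichlet's class number formula
$\log|\alpha_1|=-2h\log\eta$, which says that
\begin{equation}\label{dirichlet}
\alpha_1+h\epsilon=0\quad\text{in }V.
\end{equation}

\section{Kolyvagin systems}\label{ks}

From now on $\ell$ and $q$ denote split primes.

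\begin{defn}
A \emph{Kolyvagin system} is a family $(\kappa_n)_{n\in\N^+}$ of elements
of $V$ such that, for all $n$ and $\ell$, the following hold modulo $m_n$:
\begin{itemize}
\item[(K1)] $v_\ell(\kappa_n)\equiv0$ if $\ell\nmid n$;
\item[(K2)] $v_\ell(\kappa_n)\equiv u_\ell(\kappa_{n/\ell})$ if $\ell\mid n$;
\item[(K3)] $u_\ell(\kappa_n)\equiv0$ if $\ell\mid n$.
\end{itemize}
\end{defn}

This is the notion of \cite{KS} for $\Z_p(1)\otimes\omega$, written in
coordinates and for all odd $p$ at once. The next theorem corresponds to
\cite[Theorem 5.4]{MR}, which is deduced there from \cite[\S5.2]{KS}.

\begin{thm}\label{unique}
If $(\kappa_n)$ is a Kolyvagin system with $\kappa_1=0$, then
$\kappa_n\in m_nV$ for every $n\in\N^+$.
\end{thm}

The proof needs a supply of auxiliary primes. Let $\Div$ be the group of
fractional ideals of $F$. Then $D:=\Div^-$ is free on the elements
$\langle q\rangle:=\lambda_q-\lambda_q^\tau$, and the map
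$\dv(z)=\sum_qv_q(z)\langle q\rangle$ fits into an exact sequence
\begin{equation}\label{div}
0\to\Lambda\epsilon\to V\xrightarrow{\ \dv\ }D\to
  \Pic(\cO_F)\otimes\Lambda\to0.
\end{equation}
For an odd prime $p$, let $S$ be the kernel of $\dv:V/pV\to D/pD$.
By \eqref{div}, $\epsilon$ is a nonzero element of $S$, the dimension of
$S$ is $1+\dim\Pic(\cO_F)[p]$, and the cokernel $\Pic(\cO_F)/p$ of this
map has dimension $\dim S-1$.

\begin{lem}\label{cheb}
Suppose $\ell\mid n$ and $\ell\equiv1\pmod p$, and let $M>1$ be a power
of $p$. There is a $b_\ell\in\N^+$, prime to $n$ and with
$r(b_\ell)\le\dim S$, such that
\begin{enumerate}
\item every $q\mid b_\ell$ satisfies $q\equiv1\pmod M$ and
$u_q(\epsilon)\not\equiv0\pmod p$;
\item the linear forms $u_\ell$, $u_q$ for $q\mid b_\ell$, and $v_q$ for
$q\nmid b_\ell$ have no common zero on $V/pV$ except $0$.
\end{enumerate}
\end{lem}

\begin{proof}
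Let $S_\ell\subset S$ and $C$ be the kernel and cokernel of
$$(\dv,u_\ell):V/pV\to D/pD\oplus\Fp.$$
We have added one dimension to the target of $\dv$, so $S_\ell$ and $C$
have the same dimension, say $a$.

The ray class group of $F$ modulo $\ell$ is the cokernel of the map
$F^\times\to\Div\oplus(\cO_F/\ell)^\times$ whose second component is
$z\mapsto(z\ell^{-\ord_\lambda z}\bmod\lambda)_{\lambda\mid\ell}$. Thus
$C$ is its minus part modulo $p$. Class field theory gives an extension
$H/F$, Galois over $\Q$, with group $C$ on which $\tau$ acts as $-1$.
For $q\ne\ell$, the class of $\langle q\rangle$ in $C$ is $\pm2$ times
the Frobenius of either prime above $q$.

The field $F':=F(\bmu_M)$ is abelian over $\Q$, so $H\cap F'=F$. If
$z\in F^\times$ is not a $p$-th power, then $T^p-z$ is irreducible over
$F$ and has both real and non-real roots, so it has no root in an abelian
extension of $F$. Hence $S\subset F^\times/F^{\times p}$ injects into
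$(HF')^\times/(HF')^{\times p}$, and Kummer theory gives
$$\Gal(HF'(S^{1/p})/F')=C\times\Hom(S,\bmu_p).$$

Choose a basis $g_1,\dots,g_a$ of $C$. The elements of $\Hom(S,\bmu_p)$
that are nontrivial on $\epsilon$ span that space, so among them are
$\phi_1,\dots,\phi_a$ restricting to a basis of $\Hom(S_\ell,\bmu_p)$.
By Chebotarev's theorem, $(g_i,\phi_i)$ is a Frobenius element of a prime
of $F$ above some split prime $q_i\nmid pn$. Then $q_i\equiv1\pmod M$,
and the $\langle q_i\rangle$ form a basis of $C$. Moreover $u_{q_i}$ and
$\phi_i$ have the same kernel on $S$, namely the elements that are
$p$-th powers locally above $q_i$.

Put $b_\ell=q_1\cdots q_a$, so that (i) holds. If $z$ is a common zero as
in (ii), then $\sum_iv_{q_i}(z)\langle q_i\rangle=0$ in $C$. So every
$v_{q_i}(z)$ is zero, and $z\in S_\ell$. Since every $\phi_i$ kills $z$,
we get $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
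Let $n>1$, and let $p^k>1$ be a prime power dividing $m_n$. We must show
that $\kappa_n\in p^kV$. Let $M$ be $p^k$ times the $p$-part of
$h^{r(n)\dim S}$. Take $b_\ell$ as in Lemma \ref{cheb} for each
$\ell\mid n$, and let $b$ be their least common multiple. Thus
$r(b)\le r(n)\dim S$.

\smallskip\noindent
\emph{Step 1: $\kappa_d\in p^kV$ for every $d\mid b$.}
By the choice of $M$ it suffices to prove $h^{r(d)}\kappa_d\in MV$. This
holds for $d=1$. For $d>1$ put $z=h^{r(d)-1}\kappa_d$. By (K1), (K2) and
induction, $\dv(z)\in MD$. So \eqref{div} gives
$hz\equiv a\epsilon\pmod{MV}$ for some $a\in\Lambda$. For any $q\mid d$,
(K3) now yields $a\,u_q(\epsilon)\equiv0\pmod M$. By Lemma \ref{cheb}(i),
$M$ divides $a$, and so $hz\in MV$.

\smallskip\noindent
\emph{Step 2: for every $c\mid n$, the polynomial
$$P_c:=\sum_{d\mid b}\kappa_{cd}\,Y_dX_{b/d}$$
is divisible by $p^k$.}
This will finish the proof, because $\kappa_n$ is a coefficient of $P_n$.
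The case $c=1$ is Step 1. Let $c>1$, assume the claim for the proper
divisors of $c$, and fix $\ell\mid c$. Since $p^k$ divides every
$m_{cd}$, we have modulo $p^k$
\begin{equation}\label{system}
v_q(P_c)\equiv0\ \ (q\nmid b),\qquad u_\ell(P_c)\equiv0,\qquad
\partial_q(P_c)\equiv0\ \ (q\mid b).
\end{equation}
Indeed, the first congruence is (K1) if $q\nmid c$, while for $q\mid c$
(K2) gives $v_q(P_c)\equiv u_q(P_{c/q})\equiv0$. The second is (K3). The
third holds because $\partial_q(P_c)$ equals
$$\sum_{d\mid b/q}Y_dX_{b/dq}\Bigl(Y_q^2u_q(\kappa_{cdq})
 +X_qY_q\bigl(u_q(\kappa_{cd})-v_q(\kappa_{cdq})\bigr)
 -X_q^2v_q(\kappa_{cd})\Bigr).$$

Suppose $p^k\nmid P_c$. Divide $P_c$ by the largest possible power of $p$
and reduce modulo $p$. We obtain a nonzero polynomial $P$, with
coefficients in $V/pV$, that satisfies \eqref{system} modulo $p$. Let
$W\subset V/pV$ be the span of its coefficients; it is killed by $v_q$
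for all $q\nmid b$. In a basis of $W$, the forms $u_\ell$ and
$\partial_q$ for $q\mid b$ are the rows of a matrix over the domain
$\Fp[X_q,Y_q:q\mid b]$, and $P$ lies in its kernel. Specialize
$$(X_q,Y_q)\mapsto(0,1)\ \text{ for }q\mid b_\ell,\qquad
  (X_q,Y_q)\mapsto(1,0)\ \text{ for }q\mid b/b_\ell.$$
Then $\partial_q$ becomes $u_q$ or $-v_q$ respectively, and by Lemma
\ref{cheb}(ii) the specialized matrix has rank $\dim W$. So the original
matrix has a nonzero minor of size $\dim W$. Hence $P=0$, a
contradiction.
\end{proof}

\section{The cyclotomic unit Kolyvagin system}\label{cyc}

In this section $e$ is fixed, and $N=en$ varies with $n\in\N^+$. For
$n>1$ we read off coefficients in the graded ring
$$A_n:=(\Z/m_n)[Y_\ell:\ell\mid n]/(Y_\ell^3:\ell\mid n).$$
Since $m_n$ is odd and divides $\ell-1$, we have $(1+Y_\ell)^{\ell-1}=1$
in $A_n$. So there is a ring homomorphism $\Lambda[\Gamma_N]\to A_n$ with
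$\sigma_\ell\mapsto1+Y_\ell$ and $\Gamma_e\mapsto1$. The image of $I_N^j$
has no terms of degree less than $j$.

\begin{prop}\label{expand}
There are $\kappa_n\in V$ for $n\in\N^+$, with $\kappa_1=2^s\alpha_1$,
such that for every $n$
$$\tilde\theta'_{N}=\sum_{d\mid n}\kappa_d\otimes y_dx_{n/d}
  \quad\text{in }V_N\otimes I_N^r/I_N^{r+1}.$$
\end{prop}

\begin{proof}
For $n=1$, Lemma \ref{norm}(i) gives
$\tilde\theta'_e=\pi_1\theta'_e=2^s\alpha_1$. Let $n>1$, suppose the
proper divisors of $n$ have been dealt with, and put
$$z:=\tilde\theta'_N-\sum_{d\mid n,\ d\ne n}\kappa_d\otimes y_dx_{n/d}.$$
Let $\ell\mid n$. The map $\pi_{N/\ell}$ kills the summands with
$\ell\mid d$, and by induction it sends the sum of the others to
$\tilde\theta'_{N/\ell}\,x_\ell$. So $\pi_{N/\ell}z=0$ by Lemma
\ref{norm}(i). It follows that $z=\Pi z$, and \eqref{Pi} gives
$z=\beta\otimes y_n$ with $\beta\in V_N$.

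By \eqref{equiv}, $z$ is fixed by $\gamma\otimes1$ for all
$\gamma\in\Gamma_N$. Taking the coefficient of $Y_n$ in $V_N\otimes A_n$,
we find $(\gamma-1)\beta\in m_nV_N$. By Lemma \ref{free} the cocycle
$\gamma\mapsto(\gamma-1)\beta/m_n$ is the coboundary of some
$\beta'\in V_N$, and $\kappa_n:=\beta-m_n\beta'$ lies in $V$. Finally
$z=\kappa_n\otimes y_n$ by \eqref{kill}.
\end{proof}

\begin{lem}\label{local}
Let $\ell\mid n$, and write $\sigma=\sigma_\ell$,
$\varphi=\varphi_\ell$. There are linear maps
$\hat u,\hat v:V_N\to\Lambda$, with $\hat v=v_\ell$ and
$\hat u\equiv u_\ell\pmod{\ell-1}$ on $V$, such that in
$\Lambda[\Gamma_N]$
\begin{enumerate}
\item $\hat v(\theta'_N)\equiv
  \hat u(\theta'_{N/\ell})\,\varphi\,(1-\sigma^{-1})\pmod{y_\ell^2}$,
\item $\hat v(\theta'_N)(\varphi^{-1}-\ell)
  =\hat u(\theta'_N)(1-\sigma^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be a prime of $F(\bmu_N)$ above $\lambda_\ell$, with residue
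field $k_w$ and uniformizer $\varpi=1-\zeta_\ell$. Put
$\nu=\ord_w/(\ell-1)$. Choose a homomorphism $k_w^\times\to\Q/\Z$ sending
$t_\ell$ to $1/(\ell-1)$. Its composite with
$z\mapsto z\varpi^{-\ord_wz}\bmod w$ induces a linear map
$V_N\to\Q/\Lambda$. Since $V_N$ is free, this lifts to a linear map
$L:V_N\to\Q$.

Both $\sigma$ and $\varphi$ fix $w$. The first acts trivially on $k_w$,
and $\sigma\varpi/\varpi\equiv t_\ell$. The second fixes $\varpi$ and is
the $\ell$-th power on $k_w$. Consequently
$$\hat v(z):=\nu(z)+L(z)-L(\sigma z),\qquad
  \hat u(z):=L(\varphi z)-\ell L(z)$$
take values in $\Lambda$. We have
$\ell/\varpi^{\ell-1}\equiv(\ell-1)!\equiv-1\pmod w$, so
$L(z)\equiv-u_\ell(z)/(\ell-1)\pmod\Lambda$ for $z\in V$. Hence on $V$ we
have $\hat v=\nu=v_\ell$ and $\hat u=(1-\ell)L\equiv u_\ell\pmod{\ell-1}$.

Put $\Theta=L(\theta'_N)$ and $\Theta_0=L(\theta'_{N/\ell})$ in
$\Q[\Gamma_N]$. As $\alpha_N$ is a unit, \eqref{equiv} gives
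$$\hat v(\theta'_N)=\Theta(1-\sigma^{-1}),\quad
  \hat u(\theta'_N)=\Theta(\varphi^{-1}-\ell),\quad
  \hat u(\theta'_{N/\ell})=\Theta_0(\varphi^{-1}-\ell).$$
The first two equations prove (ii). By Lemma \ref{norm}(ii), the element
$$\Delta:=\Theta-\Theta_0\,\varphi\sum_{\gamma\in\Gamma_\ell}\gamma$$
lies in $\Lambda[\Gamma_N]$, and clearly
$\hat v(\theta'_N)=\Delta(1-\sigma^{-1})$. Modulo
$y_\ell\Lambda[\Gamma_N]$, Lemma \ref{norm}(i) gives
$$\Delta\equiv\pi_{N/\ell}\Delta
 =\Theta_0(1-\varphi)-(\ell-1)\Theta_0\varphi
 =\hat u(\theta'_{N/\ell})\,\varphi.$$
This proves (i).
\end{proof}

\begin{thm}\label{cycks}
The family $(\kappa_n)$ of Proposition \ref{expand} is a Kolyvagin
system.
\end{thm}

\begin{proof}
For $n=1$ we need only that $\alpha_1$ is a unit. Let $n>1$, and assume
(K1)--(K3) for the proper divisors of $n$; in particular those
congruences hold modulo $m_n$. Let $\xi_\ell$ be the linear part of the
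image of $x_\ell$ in $A_n$, and $\xi_d=\prod_{\ell\mid d}\xi_\ell$. For
any linear map $g:V_N\to\Lambda$, Proposition \ref{expand} shows that the
image of $g(\theta'_N)$ in $A_n$ is
\begin{equation}\label{lead}
\sum_{d\mid n}g(\kappa_d)Y_d\,\xi_{n/d}+(\text{terms of degree}>r).
\end{equation}
The same holds for $\theta'_{N/\ell}$, with $n/\ell$ and $r-1$ in place
of $n$ and $r$, and with $Y_\ell$ set to zero in each $\xi_q$.

If $\ell\nmid n$, take for $g$ the valuation at a prime above
$\lambda_\ell$. It kills $\theta'_N$, and it extends $v_\ell$ because
$\lambda_\ell$ is unramified. The summands of \eqref{lead} with $d\ne n$
vanish by induction, so $v_\ell(\kappa_n)Y_n=0$. This is (K1).

Now let $\ell\mid n$, and put $B_d=Y_{d\ell}\,\xi_{n/d\ell}$ for
$d\mid n/\ell$, so that $B_{n/\ell}=Y_n$. For these $d$ we have
$v_\ell(\kappa_d)=0$ in $A_n$. Since $\ell=1$ in $A_n$, the images of
$1-\sigma_\ell^{-1}$ and $\varphi_\ell^{-1}-\ell$ are $Y_\ell$ and
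$\xi_\ell$, up to terms of degree at least $2$. By \eqref{lead}, the
degree $r$ part of Lemma \ref{local}(i) reads
$$\sum_{d\mid n/\ell}v_\ell(\kappa_{d\ell})B_d\equiv
  \sum_{d\mid n/\ell}u_\ell(\kappa_d)B_d\pmod{Y_\ell^2}.$$
The terms with $d\ne n/\ell$ cancel by induction, and what remains is
(K2). The degree $r+1$ part of Lemma \ref{local}(ii) reads
$$\sum_{d\mid n/\ell}v_\ell(\kappa_{d\ell})\,\xi_\ell B_d=
  \sum_{d\mid n/\ell}\bigl(u_\ell(\kappa_d)\,\xi_\ell
     +u_\ell(\kappa_{d\ell})Y_\ell\bigr)B_d.$$
By (K2) this reduces to $\sum_du_\ell(\kappa_{d\ell})Y_\ell B_d=0$, and
then by induction to $u_\ell(\kappa_n)Y_\ell Y_n=0$. The monomial
$Y_\ell Y_n$ belongs to a $\Z/m_n$-basis of $A_n$, so (K3) follows.
\end{proof}

\section{The regulator Kolyvagin system}\label{reg}

\begin{thm}\label{regks}
There is a Kolyvagin system $(\rho_n)$, with $\rho_1=h\epsilon$, such
that for every $N=en$
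$$h_NR_N=\sum_{d\mid n}\rho_d\otimes y_dx_{n/d}
  \quad\text{in }V\otimes I_N^r/I_N^{r+1}.$$
\end{thm}

\begin{proof}
With the notation of Definition \ref{Rdef}, consider the polynomial
$$\cR_n:=h_n\begin{vmatrix}
\epsilon_0&\cdots&\epsilon_r\\
\partial_{\ell_1}\epsilon_0&\cdots&\partial_{\ell_1}\epsilon_r\\
\vdots&&\vdots\\
\partial_{\ell_r}\epsilon_0&\cdots&\partial_{\ell_r}\epsilon_r
\end{vmatrix}.$$
It is a combination, with coefficients in $V$, of the monomials
$Y_dX_{n/d}$ for $d\mid n$. Reordering the primes or changing the basis
multiplies this determinant and $\det(\log|\epsilon_j|_i)$ by the same
sign, so $\cR_n$ is the same for all orderings and oriented bases.
Let $\rho_n$ be its coefficient of $Y_n$. In particular
$\rho_1=h\epsilon$.

Given $\ell\mid n$, order the primes so that $\ell_r=\ell$, and append
the element $\epsilon'$ of Lemma \ref{units} to an oriented basis of
$U_{n/\ell}$. The resulting basis is oriented, since
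$\log|\epsilon'|_r>0$. On setting $Y_\ell=0$ the last row becomes
$(0,\dots,0,X_\ell h_{n/\ell}/h_n)$. Thus
$\cR_n|_{Y_\ell=0}=X_\ell\cR_{n/\ell}$, and by iteration
$$\cR_n=\sum_{d\mid n}\rho_d\,Y_dX_{n/d}.$$
Substituting $x_\ell,y_\ell$ for $X_\ell,Y_\ell$ gives the formula for
$h_NR_N$, by \eqref{artin}.

Property (K1) holds because the $\epsilon_j$ are units away from $n$.
If $\ell\mid n$, then $\partial_\ell\cR_n=0$, since applying
$\partial_\ell$ makes two rows of the determinant equal. The coefficients
of $X_\ell Y_n$ and $Y_\ell Y_n$ in $\partial_\ell\cR_n$ are
$u_\ell(\rho_{n/\ell})-v_\ell(\rho_n)$ and $u_\ell(\rho_n)$. This proves
(K2) and (K3).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

\begin{proof}[Proof of Theorem \ref{main}]
Write $N=en$, and let $(\kappa_d)$ be the family attached to $e$ in
Proposition \ref{expand}. By Theorems \ref{cycks} and \ref{regks},
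$(\kappa_d+2^s\rho_d)$ is a Kolyvagin system. Its first term is
$2^s(\alpha_1+h\epsilon)$, which is zero by \eqref{dirichlet}. Theorem
\ref{unique} gives $\kappa_d+2^s\rho_d\in m_dV$ for all $d$. Hence, by
\eqref{kill},
\[
\tilde\theta'_N+2^sh_NR_N
 =\sum_{d\mid n}(\kappa_d+2^s\rho_d)\otimes y_dx_{n/d}=0.\qedhere
\]
\end{proof}

\end{document}
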